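\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wid}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Rt}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Uniqueness up to translation in inverse obstacle scattering with phaseless far-field data at one arbitrary frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the modulus of the far-field pattern, for plane wave incidence at a single frequency, determines the shape of an obstacle. These data do not change when the obstacle is translated. We prove that there is no other ambiguity for a smooth, convex, sound-soft obstacle of positive curvature in two or three dimensions: at every wave number, it is determined up to translation among all smooth sound-soft obstacles. Uniqueness up to translation also holds in the class of planar obstacles bounded by an analytic curve, without convexity. No reference scatterer, superposition of incident waves or smallness condition is used. The proof continues the data to complex directions, where conjugation of the far field becomes a point reflection of the obstacle. We then show that unitarity would force the scattered fields to be entire if even a part of the boundary could be reflected.
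\end{abstract}

\section{Introduction}\label{sec1}

In many acoustic, optical and radar experiments only the intensity of the scattered wave is recorded. The basic observable is then $|u^\infty(\hat x,d)|$, the modulus of the far-field pattern in the direction $\hat x$ produced by a plane wave with direction $d$. Its square is the differential cross section. With its phase, the far-field pattern at one frequency determines an obstacle \cite{CK}. Without the phase the position is lost, as Kress and Rundell observed \cite{KR}. Whether the shape is still determined is the uniqueness question behind the reconstruction methods that began with their paper. The lack of an answer is pointed out in \cite{XZZ1,XZZ2}.

The results we know of for these data concern limiting or special situations. Majda \cite{Majda} recovered a smooth strictly convex obstacle from the limit of the modulus as the frequency tends to infinity. The recent uniqueness theorems for convex obstacles in \cite{LL,LLS} also use high-frequency asymptotics. At a fixed frequency, Liu and Zhang \cite{LZ} treated obstacles known to be balls, and Ammari, Chow and Zou \cite{ACZ} studied the reconstruction of small perturbations of a circle. For spherically symmetric scatterers, the recovery of the phase from unitarity goes back to Newton \cite{Newton} and Martin \cite{Martin}. Their method needs a smallness condition, and Crichton's example \cite{Crichton} shows that unitarity alone does not suffice.

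General uniqueness theorems at a fixed frequency have been obtained by changing the experiment. Xu, Zhang and Zhang used superpositions of two plane waves \cite{XZZ1} and then added a known ball \cite{XZZ2}. Zhang and Guo \cite{ZG} combined a reference ball with point sources. The main obstruction in \cite{XZZ2} is that one far field might be the complex conjugate of the other. It is removed there by the following idea. By Green's representation, a conjugated far field is radiated from the point reflection of the scatterer. The scattered field therefore continues analytically into a region where it cannot.

The purpose of this paper is to apply that idea to the unmodified experiment, which is not treated in \cite{XZZ2}. We prove that, at any one wave number, $|u^\infty(\hat x,d)|$ determines up to translation
\begin{itemize}
\item every smooth convex sound-soft obstacle of positive curvature in $\R^2$ or $\R^3$, among all smooth sound-soft obstacles (Theorem \ref{convex});
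\item every planar sound-soft obstacle bounded by an analytic Jordan curve, among obstacles of this kind (Theorem \ref{analytic}).
\end{itemize}
Thus the high-frequency limit in Majda's theorem can be replaced by a single arbitrary frequency. Without interference data we do not obtain the alternative ``equal or conjugate'' of \cite{XZZ2}. We obtain instead a local reflection of the boundary, and an identity between the far fields of the four obstacles $\pm D_1,\pm D_2$. Unitarity and a dimension count turn this identity into a gain of regularity. By iteration, the scattered fields continue to the whole space, which is impossible.

Several ingredients come from elsewhere. Reading the support function from exponentially growing solutions is the principle of Ikehata's enclosure method \cite{Ikehata}; see also Ramm \cite{Ramm} for complex directions in the scattering amplitude. The difficulty of a reflection that may vary along the boundary is familiar from the covariogram problem, where widths and products of opposite curvatures also appear; see Bianchi \cite{Bianchi}. In that problem a global reflection is a true ambiguity, whereas here it is not. We use the analytic WKB construction \cite{Sjostrand}, almost analytic extensions, and a finite-order form of Angenent's parameter trick \cite{Angenent}. Lemma \ref{odd} belongs to the theory of hedgehogs around A.~D.~Alexandrov's characterization of the sphere (see Martinez-Maure \cite{MM}). We prove it but claim no novelty for it.

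Section \ref{sec2} describes the scattering problem. Section \ref{sec3} contains the main step, a comparison theorem for arbitrary smooth obstacles. Convex and analytic obstacles are treated in Sections \ref{sec4} and \ref{sec5}, and Section \ref{sec6} states what remains open.

\section{The direct scattering problem}\label{sec2}

Let $n\in\{2,3\}$ and fix $k>0$. An \emph{obstacle} is a nonempty bounded open set $D\subset\R^n$ with $C^\infty$ boundary such that $\R^n\setminus\ov D$ is connected. Its outward normal is $\nu$. The dot product on $\C^n$ is bilinear. Given an entire solution $v^i$ of the Helmholtz equation, the total field $v=v^i+v^s$ solves
\begin{subequations}
\begin{align}
\Delta v+k^2v&=0\quad\text{in }\R^n\setminus\ov D,\\
v&=0\quad\text{on }\pa D,\\
\pa_{|x|}v^s-ikv^s&=o\big(|x|^{(1-n)/2}\big)\quad\text{as }|x|\to\infty .
\end{align}
\end{subequations}

We recall some standard facts (see \cite{CK,McLean}). The solution is unique and smooth up to $\pa D$, and
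\[
v^s(x)=e^{ik|x|}|x|^{(1-n)/2}\big(v^\infty(\hat x)+O(1/|x|)\big),\qquad \hat x=x/|x|.
\]
An entire radiating solution vanishes. Fix a ball $B_R\supset\ov D$ and let $\Omega=B_R\setminus\ov D$. If $w$ is radiating and $(\Delta+k^2)w$ is supported in $\ov\Omega$, then
\begin{equation}\label{wp}
\|w\|_{H^s(\Omega)}\le C\big(\|(\Delta+k^2)w\|_{L^2(\Omega)}+\|w\|_{H^{s-1/2}(\pa D)}\big),\qquad s=1,2.
\end{equation}
Put
\[
\widehat v(\zeta)=\int_{\pa D}\pa_\nu v(x)\,e^{\zeta\cdot x}\,ds(x),\qquad\zeta\in\C^n .
\]
With $\Phi$ the radiating fundamental solution and a constant $\alpha_n\ne0$, Green's representation reads
\begin{equation}\label{green}
v^s(x)=-\int_{\pa D}\Phi(x,x')\,\pa_\nu v(x')\,ds(x'),\qquad v^\infty(\hat x)=\alpha_n\widehat v(-ik\hat x).
\end{equation}
Two total fields $v,w$ satisfy the reciprocity relation
\begin{equation}\label{reci}
\int_{\pa D}\pa_\nu v\;w^i\,ds=\int_{\pa D}\pa_\nu w\;v^i\,ds .
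\end{equation}

Let $h(z)=h_D(z)=\max_{x\in\ov D}z\cdot x$ be the support function. For $\omega\in\Sp^{n-1}$ and $\xi\in\omega^\perp$ set
\[
\mu(\xi)=\sqrt{\xi\cdot\xi-k^2},\qquad \zeta(\xi)=i\xi+\mu(\xi)\,\omega,
\]
where $\mu=-i\sqrt{k^2-|\xi|^2}$ for $|\xi|<k$. Inserting the partial Fourier transform of $\Phi$ in (\ref{green}) gives Weyl's representation
\begin{equation}\label{weyl}
v^s(x)=-\frac1{2(2\pi)^{n-1}}\int_{\omega^\perp}\widehat v(\zeta(\xi))\,e^{-\zeta(\xi)\cdot x}\,\frac{d\xi}{\mu(\xi)},\qquad x\cdot\omega>h(\omega).
\end{equation}

We write $u_D^\infty(\hat x,d)$ for the far-field pattern of the incident wave $e^{ikd\cdot x}$. The \emph{inverse problem} is to decide whether
\begin{equation}\label{data}
|u^\infty_{D_1}(\hat x,d)|=|u^\infty_{D_2}(\hat x,d)|\qquad\forall\,\hat x,d\in\Sp^{n-1}
\end{equation}
implies that $D_2$ is a translate of $D_1$. The converse holds because $u^\infty_{D+q}=e^{ik(d-\hat x)\cdot q}u^\infty_D$.

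\section{Comparison of two obstacles at their support points}\label{sec3}

Call $\omega\in\Sp^{n-1}$ \emph{regular} for $D$ if $\omega\cdot x$ attains its maximum over $\ov D$ at a single point $p(\omega)$, and the shape operator $S(\omega)=d\nu$ at that point is positive definite. The regular directions form an open set. This set has full measure, by the almost everywhere differentiability of $h$ and Sard's theorem for the Gauss map. Near a regular direction $h$ is smooth, $\nabla h=p$, and
\[
H_D(\omega):=\nabla^2h(\omega)|_{\omega^\perp}=S(\omega)^{-1}.
\]
Moreover, locally uniformly in $\omega$,
\begin{equation}\label{quad}
\omega\cdot(x-p(\omega))\le-c\,|x-p(\omega)|^2\qquad\forall x\in\pa D .
\end{equation}

\begin{theorem}\label{local}
Let $D_1,D_2$ be obstacles satisfying $(\ref{data})$, and let $\omega$ be regular for each of $\pm D_1,\pm D_2$. Then $H_{D_1}(\omega)-H_{D_2}(\omega)$ is neither positive definite nor negative definite.
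\end{theorem}

\subsection{Some lemmas}

In this subsection $D$ is one obstacle. Let $\Q=\{\zeta\in\C^n:\zeta\cdot\zeta=-k^2\}$. This connected complex manifold consists of the points
\begin{equation}\label{zeta}
\zeta=\tau\omega+i\sqrt{\tau^2+k^2}\,\theta,\qquad \tau\ge0,\quad\omega,\theta\in\Sp^{n-1},\quad\omega\perp\theta .
\end{equation}
For $\zeta\in\Q$ let $u_\zeta$ be the total field with incident wave $e^{\zeta\cdot x}$. Its far-field pattern $f(\zeta)\in L^2(\Sp^{n-1})$ is holomorphic in $\zeta$. Define
\[
K(\zeta,\zeta')=\widehat{u_\zeta}(\ov{\zeta'}),\qquad K^*(\zeta,\zeta')=\ov{K(\zeta',\zeta)},\qquad Y(\zeta,\zeta')=\langle f(\zeta),f(\zeta')\rangle .
\]
These kernels are holomorphic in $(\zeta,\ov{\zeta'})$. Translating $D$ by $q$ multiplies each of them by $e^{(\zeta+\ov{\zeta'})\cdot q}$. Finally, put
\[
\Lambda(\zeta)=\sup\big\{|\widehat v(\zeta)|:\ v\text{ is a total field},\ \|v\|_{H^2(\Omega)}\le1\big\},
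\]
and let $\Pi_L$ be the orthogonal projection onto the spherical harmonics of degree less than $L$.

\begin{lemma}\label{ident}
For $\hat x,d\in\Sp^{n-1}$, $\zeta\in\Q$ and $L\ge1$ we have
\begin{gather}
|u_D^\infty(\hat x,d)|^2=|\alpha_n|^2\,(K_DK_{-D}^*)(ikd,ik\hat x),\label{conj}\\
K-K^*=-2ikY,\label{opt}\\
\|f(\zeta)\|\le C\Lambda(\zeta),\qquad\|(I-\Pi_L)f(\zeta)\|\le C(C/L)^L\Lambda(\zeta).\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{green}), $u^\infty_D(\hat x,d)=\alpha_nK_D(ikd,ik\hat x)$. For purely imaginary $\zeta,\zeta'$, the relation (\ref{reci}) and the substitution $x\mapsto-x$ give $K_D(\zeta,\zeta')=K_D(-\zeta',-\zeta)=K_{-D}(\zeta',\zeta)$. This proves (\ref{conj}).

Since $u_\zeta^s=-e^{\zeta\cdot x}$ on $\pa D$, Green's formula inside and outside $D$ gives
\[
(K-K^*)(\zeta,\zeta')=-\int_{\pa D}\big(\pa_\nu u_\zeta^s\,\ov{u^s_{\zeta'}}-u_\zeta^s\,\pa_\nu\ov{u^s_{\zeta'}}\big)ds=-2ikY(\zeta,\zeta').
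\]

Let $v_\varphi$ be the total field of the Herglotz wave $v^i_\varphi(x)=\int_{\Sp^{n-1}}e^{-ik\hat x\cdot x}\varphi(\hat x)\,ds(\hat x)$. By (\ref{green}) and (\ref{reci}),
\begin{equation}\label{herg}
\int_{\Sp^{n-1}}f(\zeta)\,\varphi\,ds=\alpha_n\widehat{v_\varphi}(\zeta).
\end{equation}
We have $\|v^i_\varphi\|_{C^2(B_R)}\le C\|\varphi\|$. If $\Pi_L\varphi=0$, the first $L$ terms of the exponential series integrate to zero, and the bound improves to $C(C/L)^L\|\varphi\|$. Now (\ref{tail}) follows from (\ref{wp}) by duality.
\end{proof}

Choose coordinates in which $e_n$ is regular. Near $p(e_n)$ the boundary is a graph $x(y)=(y,g(y))$, $y\in\R^{n-1}$, with $D$ below it. Let $U$ be a small closed spherical cap of regular directions centered at $e_n$, such that $\omega_n\ge3/4$ on $U$ and $p(U)$ lies in the interior of this graph. For each total field $v$ and each $l$,
\begin{equation}\label{decay}
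|\widehat v(\zeta)|\le C_{l,v}\,|\zeta|^{-l}e^{h(\Rt\zeta)}\qquad\text{for $\zeta$ as in (\ref{zeta}) with }\omega\in U .
\end{equation}
Indeed, near $p(\omega)$ the tangential gradient of $\zeta\cdot x$ has length at least $c|\zeta|$, so we may integrate by parts. Elsewhere we use (\ref{quad}).

We shall need $K$ off the diagonal, in a neighborhood whose size depends on how well $g$ is approximated by polynomials. Fix $A>\sup|\nabla^3g|$, a positive integer $N$ and $r_0>0$. Let $\omega\in U$ and $p(\omega)=x(y_0)$. We call $(\omega,\tau,r)$ \emph{admissible} if
\[
\tau\ge3,\qquad 0<r\le r_0,\qquad \sigma:=\tau r^2\ge N\log\tau,
\]
and there is a real polynomial $\gamma$, with the same $2$-jet as $g$ at $y_0$, such that
\[
|\nabla^3\gamma|\le A\ \text{ for complex }|y-y_0|\le r,\qquad
|g-\gamma|+|\nabla(g-\gamma)|\le Ae^{-\sigma}\ \text{ for real }|y-y_0|\le r .
\]
The Taylor polynomial of degree $2N+2$ shows that
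\begin{equation}\label{small}
\big(\omega,\tau,(N\tau^{-1}\log\tau)^{1/2}\big)\text{ is admissible for all large $\tau$, uniformly in }\omega\in U .
\end{equation}

\begin{lemma}\label{wkb}
Given $A$, the following holds if $c_0$ and $r_0$ are small enough and $N$ is large enough. Let $(\omega,\tau,r)$ be admissible, and let $\zeta_0\in\Q$ with $\Rt\zeta_0=\tau\omega$. There is a holomorphic function $\wid h$ on $\{|z-2\tau\omega|\le2c_0\tau r\}$, determined by $\gamma$ and real for real $z$, such that
\[
\nabla^2\wid h=(2\tau)^{-1}\big(\nabla^2h(\omega)+O(r)\big)
\]
and, for all $\zeta,\zeta'\in\Q$ within distance $c_0\tau r$ of $\zeta_0$,
\begin{equation}\label{gauss}
K(\zeta,\zeta')=2\tau\Big(\frac\pi\tau\Big)^{(n-1)/2}\big(\det S(\omega)\big)^{-1/2}\,e^{\wid h(\zeta+\ov{\zeta'})}\,\big(1+O(r)\big).
\end{equation}
The same formula holds for $K^*$. The implied constants depend only on $D,U,k$ and $A$.
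\end{lemma}

\begin{proof}
After a translation, $p(\omega)=0$ and $y_0=0$. The constants $c,C$ below do not depend on $c_0$ or $N$.

\emph{The phase.} Let $\Sigma$ be the complex hypersurface $X(y)=(y,\gamma(y))$, $|y|<r$. Let $\nu(y)$ be the holomorphic continuation of its unit normal, and put $\zeta^\sharp(y)=\zeta-2(\zeta\cdot\nu)\nu$. The map
\[
(y,s)\mapsto X(y)+s\,\zeta^\sharp(y)/\tau
\]
has bounded first and second derivatives, and $\zeta^\sharp\cdot\nu=-\tau(1+O(r))$. For small $r_0$ it is therefore a uniformly bi-Lipschitz holomorphic chart on the set where $\delta:=r-|y|-|s|>0$. Define $\psi=\zeta\cdot X(y)-k^2s/\tau$. Since $\zeta^\sharp\cdot\zeta^\sharp=-k^2$ and $\zeta^\sharp\cdot dX=\zeta\cdot dX$, we have $\nabla_x\psi=\zeta^\sharp(y)$. Hence the derivatives of $\psi$ of orders one to three are $O(\tau)$, and
\[
(\Delta+k^2)(ae^\psi)=e^\psi\big(2\tau\pa_sa+(\Delta\psi)a+\Delta a\big).
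\]

\emph{The amplitude.} Set
\[
a_0=\exp\Big(-\frac1{2\tau}\int_0^s\Delta\psi\,ds'\Big),\qquad a_{j+1}=-\frac{a_0}{2\tau}\int_0^sa_0^{-1}\Delta a_j\,ds' .
\]
If $|a_j|\le A_j\delta^{-j}$, Cauchy's inequality on a ball of radius $c\delta/(j+1)$ gives $|\Delta a_j|\le C(j+1)^2A_j\delta^{-j-2}$. Integrating in $s$, we find by induction that $|a_j|\le2\,j!\,(C/(\tau\delta))^j$. Let $a=\sum_{j\le J}a_j$ with $J=\lfloor c\tau r\rfloor$. Then $a=1$ on $\Sigma$, and where $\delta\ge r/2$ we have
\begin{equation}\label{amp}
|a|+|\nabla a_0|\le C,\qquad|\nabla(a-a_0)|\le C/\sigma,\qquad |(\Delta+k^2)(ae^\psi)|=|e^\psi\Delta a_J|\le C\tau e^{-c\tau r}|e^\psi| .
\end{equation}

\emph{The error.} We have $\Rt\pa_n\psi=-\tau\omega_n+O(\tau r)\le-\tau/2$, and $\psi=\zeta\cdot x$ on $\Sigma$. Integrating vertically from $\Sigma$, we obtain for real $x\notin D$ with $|x|\le cr$ that
\[
\Rt\psi(x)\le C+Cc_0\tau r|x|-c\tau|x|^2\le C+Cc_0^2\sigma-\tfrac c2\tau|x|^2 .
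\]
By (\ref{quad}), the same bound holds for $\Rt\zeta\cdot x$ and $\Rt\zeta'\cdot x$ on all of $\pa D$.

Call a quantity \emph{negligible} if it is $O(\tau^Ce^{-c\sigma})$. Factors $e^{Cc_0^2\sigma}$ do not affect this property when $c_0$ is small. Let $\chi$ be a cutoff at scale $r$, supported in $|x|\le cr$ and equal to $1$ on $|x|\le cr/2$. The function $w=u_\zeta^s+\chi ae^\psi$ is radiating, and $(\Delta+k^2)w$ is negligible in $L^2$. Its trace on $\pa D$ is negligible in $C^1$, because $ae^\psi-e^{\zeta\cdot x}$ vanishes on $\Sigma$ and $g-\gamma$ is negligible in $C^1$. By (\ref{wp}), $\pa_\nu w$ is negligible in $H^{-1/2}(\pa D)$. We may therefore replace $u_\zeta$ by $e^{\zeta\cdot x}-\chi ae^\psi$ in the definition of $K$, and then replace $g$ by $\gamma$. With $z=\zeta+\ov{\zeta'}$ this gives
\begin{equation}\label{Kint}
K(\zeta,\zeta')=\int_{y\in\R^{n-1},\,|y|\le c'r}(2\zeta\cdot\nu-\pa_\nu a)\,e^{z\cdot X(y)}\sqrt{1+\nabla\gamma\cdot\nabla\gamma}\;dy+\text{negligible}.
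\end{equation}

\emph{The saddle point.} The function $z\cdot X(y)$ has a unique critical point $y_z=O(c_0r)$. Put $\wid h(z)=z\cdot X(y_z)$. Then $\wid h=O(c_0^2\sigma)$ and $\nabla\wid h=X(y_z)$. The matrix $2\tau\nabla^2\wid h$ is a smooth function of $z/\tau$, $\nabla\gamma(y_z)$ and $\nabla^2\gamma(y_z)$, and it equals $\nabla^2h(\omega)$ at $z=2\tau\omega$. This gives the formula for $\nabla^2\wid h$.

Now translate the domain of integration in (\ref{Kint}) by $y_z$. For small $c_0$ the boundary contribution is negligible. On the new domain $2\zeta\cdot\nu-\pa_\nu a=2\tau(1+O(r))$ and
\[
z\cdot X(y_z+y)=\wid h(z)+\tau\omega_n\nabla^2g(0)y\cdot y+O(\tau r|y|^2).
\]
The Gaussian integral gives the right-hand side of (\ref{gauss}). For large $N$, the negligible terms are $O(\tau^{-2})$ relative to it. The statement for $K^*$ follows because $\wid h$ is real for real $z$.
\end{proof}

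\begin{lemma}\label{diag}
Let $\omega$ be regular, let $\zeta$ be as in $(\ref{zeta})$, and put $E(\tau,\omega)=4\tau^2\int_De^{2\tau\omega\cdot x}dx$. As $\tau\to\infty$,
\[
K(\zeta,\zeta)=E(\tau,\omega)\Big(1+\frac{\tr S-S\theta\cdot\theta}{2\tau}+o(\tau^{-1})\Big),\qquad
E(\tau,\omega)\sim2\tau\Big(\frac\pi\tau\Big)^{(n-1)/2}\frac{e^{2\tau h(\omega)}}{\sqrt{\det S}} .
\]
\end{lemma}

\begin{proof}
Use (\ref{Kint}) with the triple (\ref{small}) and $z=2\tau\omega$. Up to a negligible error, the term $2\zeta\cdot\nu$ contributes $\int_{\pa D}2\zeta\cdot\nu\,e^{2\tau\omega\cdot x}ds$. This equals $E$ by the divergence theorem, and Laplace's method gives its asymptotics.

On $\Sigma$ the transport equation reads $\pa_\nu a_0=\Delta\psi/(2\zeta\cdot\nu)$. At $p(\omega)$, differentiating $\nabla\psi=\zeta^\sharp$ along a tangent vector $\eta$ gives
\[
(\nabla^2\psi)\eta=-2(\zeta\cdot S\eta)\,\omega-2\tau S\eta .
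\]
Together with $(\nabla^2\psi)\zeta^\sharp=0$, this yields $\Delta\psi=-2\tau\tr S+2\tau^{-1}(\tau^2+k^2)S\theta\cdot\theta$ at that point. By (\ref{amp}), $-\pa_\nu a=\tr S-S\theta\cdot\theta+O(r+1/\sigma)$ throughout the integral, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

Put
\[
O_1=D_1,\qquad O_2=-D_2,\qquad O_3=D_2,\qquad O_4=-D_1,
\]
and attach the index $j$ to all objects belonging to $O_j$. A holomorphic function on $\Q$ that vanishes on $ik\Sp^{n-1}$ vanishes identically. Hence (\ref{data}) and (\ref{conj}) give
\begin{equation}\label{prod}
K_1K_4^*=K_3K_2^*\qquad\text{on }\Q\times\Q .
\end{equation}
We insert Lemma \ref{diag} and recall that $E$ does not depend on $\theta$. At all directions that are regular for the four obstacles, we obtain
\begin{equation}\label{inv}
h_1+h_4=h_2+h_3,\qquad\det S_1\det S_4=\det S_2\det S_3,\qquad S_1+S_4-S_2-S_3\in\R I .
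\end{equation}

Let $W=H_1+H_4=H_2+H_3$. The positive definite matrices $S_1+S_4=S_1WS_4$ and $S_3+S_2=S_3WS_2$ have the same determinant and differ by a multiple of $I$. They are therefore equal. With $Z=H_1-H_4$ and $Z'=H_3-H_2$, their inverses are $\frac14(W-ZW^{-1}Z)$ and $\frac14(W-Z'W^{-1}Z')$. Since $Z-Z'=2(H_1-H_3)$ and $Z+Z'=2(H_1-H_2)$, it follows that
\begin{equation}\label{anti}
(H_1-H_3)W^{-1}(H_1-H_2)+(H_1-H_2)W^{-1}(H_1-H_3)=0 .
\end{equation}

Suppose that the theorem is false. After interchanging $D_1$ and $D_2$ if necessary, $H_1-H_3>0$ on an open cap of common regular directions. Multiply (\ref{anti}) by $W^{-1/2}$ on both sides and test it on the eigenvectors of $W^{-1/2}(H_1-H_2)W^{-1/2}$. This gives $H_1=H_2$, and hence $H_3=H_4$. So $h_1-h_2$ and $h_3-h_4$ are linear on the cap. In other words, a part of $\pa D_2$ is a point reflection of a part of $\pa D_1$.

For $j=1,3$, let $v_j$ be the total field for $O_j$ of the Herglotz wave with density $1$. It is not identically zero, so by unique continuation $\pa_\nu v_j\neq0$ on a dense open subset of $\pa O_j$. Choose a direction in the cap such that $\pa_\nu v_1$ and $\pa_\nu v_3$ are nonzero at the corresponding support points, and call it $e_n$. Translate the four obstacles separately so that $p_j(e_n)=0$. For a small cap $U$ about $e_n$ we then have:
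\begin{itemize}
\item $g_1=g_2$ and $g_3=g_4$;
\item $H_1-H_3\ge cI$ on $U$;
\item $|\pa_nv_j|\ge c$ on $p_j(U)$ for $j=1,3$.
\end{itemize}

Equation (\ref{prod}) and its adjoint imply $K_1K_2K_3^*K_4^*=K_1^*K_2^*K_3K_4$, and this identity is unaffected by the separate translations. Where the kernels do not vanish, we divide by $K_1^*K_2^*K_3^*K_4^*$, subtract $1$ and use (\ref{opt}). The result is
\begin{equation}\label{key}
Y_1+\frac{K_1}{K_2^*}\,Y_2=\frac{K_1^*}{K_3^*}\Big(Y_3+\frac{K_3}{K_4^*}\,Y_4\Big).
\end{equation}

From now on, admissible means admissible for both $O_1$ and $O_3$. We use the same polynomials for $O_2$ and $O_4$, respectively. In the setting of Lemma \ref{wkb}, the quotients $K_1/K_2^*$ and $K_3/K_4^*$ are then $1+O(r)$. Put $F=(f_1,f_2)$ and $G=(f_3,f_4)$, and write $\asymp$ for equality up to bounded factors. By Lemma \ref{wkb}, (\ref{small}) and (\ref{key}) on the diagonal,
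\begin{equation}\label{FG}
\|F(\zeta)\|\,e^{-h_1(\Rt\zeta)}\asymp\|G(\zeta)\|\,e^{-h_3(\Rt\zeta)}\qquad\text{if $\Rt\zeta=\tau\omega$, $\omega\in U$ and $\tau$ is large.}
\end{equation}

Off the diagonal, (\ref{key}) says that many values of $F$ are nearly orthogonal. They cannot all be concentrated on spherical harmonics of low degree, so by (\ref{tail}) they must be small.

\begin{lemma}\label{gain}
Given $A$, choose $c_0,N,r_0$ as in Lemma \ref{wkb} for all four obstacles, with $r_0$ sufficiently small. Let $(\omega,\tau,r)$ be admissible, let $\zeta_0\in\Q$ with $\Rt\zeta_0=\tau\omega$, and let $q\in\R^n$. Then
\[
\|F(\zeta_0)e^{-\zeta_0\cdot q}\|\le Ce^{-c\sigma\log\sigma}\sup_{\zeta\in\Q,\ |\zeta-\zeta_0|\le\tau r}(\Lambda_1+\Lambda_2)(\zeta)\,|e^{-\zeta\cdot q}| .
\]
\end{lemma}

\begin{proof}
Near $\zeta_0$ the manifold $\Q$ is a graph of bounded slope over $\omega^\perp\otimes\C$. Let $\mathcal B\subset\{|\zeta-\zeta_0|\le c_0\tau r\}$ be the part lying over a ball of radius $c\tau r$ centered at the projection of $\zeta_0$. Give it the Lebesgue measure of that ball multiplied by $\tau^{1-n}$, so that $|\mathcal B|\asymp\sigma^{n-1}$.

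Let $\Theta=\wid h_1-\wid h_3$, let $\zeta,\zeta'\in\mathcal B$, and put $w=\zeta-\zeta'$. Taylor's formula about $\Rt(\zeta+\zeta')$ gives
\begin{align*}
\Rt\Theta(\zeta+\ov{\zeta'})-\tfrac12\Theta(2\Rt\zeta)-\tfrac12\Theta(2\Rt\zeta')
&=-\frac1{4\tau}\Big(\nabla^2(h_1-h_3)(\omega)\,w\cdot\ov w+O(r|w|^2)\Big)\\
&\le-c|w|^2/\tau .
\end{align*}
Here we used $H_1-H_3\ge cI$ and the bound on the slope. On the diagonal, (\ref{key}) and (\ref{gauss}) give $\|F(\zeta)\|^2\asymp e^{\Theta(2\Rt\zeta)}\|G(\zeta)\|^2$. Applying the Cauchy--Schwarz inequality to the right-hand side of (\ref{key}), we conclude that
\begin{equation}\label{orth}
\Big|\Big(Y_1+\frac{K_1}{K_2^*}Y_2\Big)(\zeta,\zeta')\Big|\le C\,\|F(\zeta)\|\,\|F(\zeta')\|\,e^{-c|\zeta-\zeta'|^2/\tau}.
\end{equation}

Let $\Pi_L$ act on both components of $F$, and set
\[
\mathcal E=\{\zeta\in\mathcal B:\|\Pi_LF(\zeta)\|^2>\tfrac12\|F(\zeta)\|^2\}.
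\]
On $\mathcal E\times\mathcal E$ put $\wid Y_j=Y_j/(\|F(\zeta)\|\|F(\zeta')\|)$ for $j=1,2$. These are kernels of nonnegative operators on $L^2(\mathcal E)$, so their Hilbert--Schmidt inner product is nonnegative. Thus $\|\wid Y_2\|_{\rm HS}\le\|\wid Y_1+\wid Y_2\|_{\rm HS}$. Since $|K_1/K_2^*-1|\le1/2$, (\ref{orth}) gives
\[
\|\wid Y_1+\wid Y_2\|_{\rm HS}\le2\,\big\|\wid Y_1+(K_1/K_2^*)\wid Y_2\big\|_{\rm HS}\le C|\mathcal E|^{1/2}.
\]
The left-hand side is also the Hilbert--Schmidt norm of the operator $\mathcal T=\int_{\mathcal E}\|F\|^{-2}\langle\,\cdot\,,F\rangle F$. Therefore
\[
\tfrac12|\mathcal E|\le\tr(\Pi_L\mathcal T)\le(\operatorname{rank}\Pi_L)^{1/2}\,\|\mathcal T\|_{\rm HS}\le CL^{(n-1)/2}|\mathcal E|^{1/2}.
\]
Taking $L=\lfloor c\sigma\rfloor$ with $c$ small, we get $|\mathcal E|\le|\mathcal B|/2$. We may assume that $\sigma$ is large, since otherwise the lemma follows from (\ref{tail}).

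Let $\Lambda_*$ be the supremum in the statement. By (\ref{tail}), $\|F(\zeta)e^{-\zeta\cdot q}\|$ is at most $C\Lambda_*$ on $\mathcal B$ and at most $C(C/L)^L\Lambda_*$ on $\mathcal B\setminus\mathcal E$. Its logarithm is plurisubharmonic, so its value at $\zeta_0$ is at most $C(C/L)^{L/2}\Lambda_*$.
\end{proof}

For a smooth boundary, Lemma \ref{gain} is at first available only with $\sigma=N\log\tau$. Even then it gains every power of $\tau$. We use this gain to show that the boundaries must be analytic near the support points.

\begin{lemma}\label{boot}
There is $A$ with the following property. If $c_0,N,r_0$ are chosen as in Lemma \ref{gain}, then for some fixed $r>0$ the triple $(e_n,\tau,r)$ is admissible for all large $\tau$.
\end{lemma}

\begin{proof}
Let $\rho(\omega)=\max(\omega_n-\rho_0,0)$, where $\rho_0<1$ is such that $\rho$ is supported in the interior of $U$. Put
\[
t=\eps\rho^3 .
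\]
Through $p_j$, and extended by zero, $t$ is also a $C^2$ function on $\pa O_j$, and hence of the graph variable $y$. \emph{All constants in this proof are independent of $\eps$ and of the index $m$ below.} We take $\eps$ small depending on these constants.

Let $|\nabla^lv|$ be the supremum of $|\pa_{\eta_1}\cdots\pa_{\eta_l}v|$ over real unit vectors $\eta_i$. Let $B\ge1$ bound the derivatives of $v_1$ and $v_3$ of order at most $6$ on the boundaries. We prove by induction on $m\ge6$ that
\begin{equation}\label{Pm}
|\nabla^lv_j(p_j(\omega))|\le B\,(l-6)!\;t(\omega)^{6-l}\qquad\text{for }6\le l\le m,\ \ j=1,3,\ \ \rho(\omega)>0 .
\end{equation}
This is true for $m=6$. Assume it for some $m\ge6$, and put $M=m-3$.

\medskip\noindent\emph{Step 1: regularity of the boundaries.}
Let $j\in\{1,3\}$ and drop the index. For a unit vector $\e\in\R^{n-1}$ and a large constant $C_1$, set
\[
b(y)=t(y)\big(1-C_1t(y)\big)/|\pa_\e x(y)| .
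\]
We claim that, where $t>0$,
\begin{equation}\label{gj}
|\pa_\e^l\pa^\alpha g(y)|\le C\,l!\;b(y)^{-l}\qquad\text{for }|\alpha|\le4,\ \ l+|\alpha|\le m .
\end{equation}

Let $P(w)$ be the Taylor polynomial of degree $m$ of $v(x(y)+w)$. By (\ref{Pm}) and the convergence of $\sum_{l\ge6}(l-6)!/(l-4)!$, the derivatives of $P$ of order at most $4$ are bounded on the open convex set
\[
\Big\{\sum_iz_i\eta_i:\ \eta_i\text{ real unit vectors},\ z_i\in\C,\ \sum_i|z_i|<t\Big\}.
\]
This set contains $s\,\pa_\e x(y)+s'e_n$ for complex $|s|\le b$ and $|s'|\le C_1t^2/2$. At these points $P=s'\pa_nv(x(y))+O(t^2)$, with a constant independent of $C_1$, and $|\pa_nP|\ge c$. For large $C_1$, Rouch\'e's theorem gives exactly one zero $s'$ for each $s$. Hence the hypersurface $x(y)+\{P=0\}$ contains the graph of a function that is holomorphic near the disc $\{y+s\e:|s|\le b\}$. By implicit differentiation, its derivatives of order at most $4$ are bounded on the disc. It has the same $m$-jet as $g$ at $y$, because $v$ vanishes on the boundary. Cauchy's inequality in $s$ proves (\ref{gj}).

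Moving two derivatives from $\pa_\e^l$ to $\pa^\alpha$ in (\ref{gj}), we get
\begin{equation}\label{gsum}
b^l\,|\pa_\e^l\pa^\alpha g|/l!\le Cb^2/l^2\qquad\text{for }|\alpha|\le2,\ \ 2\le l\le M+1 .
\end{equation}

Next let $p(\omega)=x(y_0)$, and let $\gamma$ be the Taylor polynomial of $g$ of degree $m-1$ at $y_0$. Let $r\le c_1t(\omega)$ with $c_1$ small. By (\ref{gj}), the $C^1$ norm of $g-\gamma$ on the real ball of radius $r$ is at most $C(Cc_1)^{m-1}\le Ce^{-m}$. By (\ref{gj}) and polarization, $|\nabla^3\gamma|\le C\sum_l(Cc_1)^l\le C$ on the complex ball. We now fix $A$ larger than these constants and than $\sup|\nabla^3g_j|$, and then we fix $c_0,N,r_0$. For small $\eps$ we have shown that
\begin{equation}\label{large}
(\omega,\tau,r)\text{ is admissible if }\ \tau\ge3,\quad r\le c_1t(\omega)\ \text{ and }\ N\log\tau\le\tau r^2\le m .
\end{equation}

\medskip\noindent\emph{Step 2: regularity of all total fields.}
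In Steps 2 and 3 the obstacle is $O_j$ with $j\in\{1,2\}$, and $g=g_1=g_2$. Let $v$ be a total field with $\|v\|_{H^2(\Omega)}\le1$. On the graph write $\pa_\nu v\,ds=\phi(y)\,dy$. We claim that
\begin{equation}\label{phi}
\sum_{l=0}^{M+1}\frac1{l!}\,\|b^l\pa_\e^l\phi\|_{L^2}\le C .
\end{equation}

In a fixed half-neighborhood of the support of $b$, the function $V(y,y_n)=v(y,g(y)+y_n)$ solves $\mathcal LV=0$. Here $\mathcal L$ is $\Delta+k^2$ in the new variables, and its coefficients are polynomials in $\nabla g$ and $\nabla^2g$. Let $b_0=\chi(y_n)b(y)$, where $0\le\chi\le1$ is a fixed cutoff equal to $1$ near $0$. For small real $s$, the function $V(y+sb_0\e,y_n)$ is annihilated by an operator $\mathcal L(s)$. This operator is obtained from $\mathcal L$ by evaluating the coefficients at $y+sb_0\e$ and replacing each $\pa_i$ by
\[
\pa_i-\frac{s\,\pa_ib_0}{1+s\,\pa_\e b_0}\,\pa_\e .
\]
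Let $\mathcal L_l$ be its Taylor coefficients at $s=0$. The sum of the sup norms of the Taylor coefficients up to order $M+1$ is submultiplicative. Hence (\ref{gsum}) and $\|b_0\|_{C^2}\le C\eps$ give $\sum_{l=1}^{M+1}\|\mathcal L_l\|_{H^2\to L^2}\le C\eps$.

The Taylor coefficients $V_l=b_0^l\pa_\e^lV/l!$ satisfy $\mathcal LV_l=-\sum_{i=1}^l\mathcal L_iV_{l-i}$. For $l\ge1$ they vanish on $y_n=0$ and outside the support of $b_0$, so (\ref{wp}) gives $\|V_l\|_{H^2}\le C\|\mathcal LV_l\|_{L^2}$. Summing over $l$, we find $\sum_{l\le M+1}\|V_l\|_{H^2}\le2\|V\|_{H^2}$ for small $\eps$. Since $\phi=(1+|\nabla g|^2)\,\pa_{y_n}V(y,0)$, the trace theorem and (\ref{gsum}) give (\ref{phi}).

\medskip\noindent\emph{Step 3: a complex displacement of the boundary.}
For a smooth function $w(y)$ and $0\le\lambda\le1$, put
\[
\wid w=\sum_{l=0}^M\frac{(i\lambda b)^l}{l!}\,\pa_\e^lw,\qquad\mathcal D=(1+i\lambda\pa_\e b)\,\pa_\lambda-ib\,\pa_\e .
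\]
The sum telescopes under $\mathcal D$, leaving $\mathcal D\wid w=-ib\,(i\lambda b)^M\pa_\e^{M+1}w/M!$. By (\ref{gsum}) and (\ref{phi}),
\[
|\mathcal D\wid x|\le C\lambda^M,\qquad\|\wid\phi\|_{L^1}\le C,\qquad\|\mathcal D\wid\phi\|_{L^1}\le CM\lambda^M .
\]
As $b$ has compact support, an integration by parts gives
\[
\frac d{d\lambda}\int\wid\phi\,e^{\zeta\cdot\wid x}(1+i\lambda\pa_\e b)\,dy=\int\big(\mathcal D\wid\phi+\wid\phi\;\zeta\cdot\mathcal D\wid x\big)e^{\zeta\cdot\wid x}\,dy .
\]
At $\lambda=0$, the integral on the left is the contribution of the graph to $\widehat v(\zeta)$. Integrate over $0\le\lambda\le1$, and put $\wid x=x$ outside the graph. We obtain
\begin{equation}\label{shift}
\Lambda_j(\zeta)\le C(M+|\zeta|)\sup_{x\in\pa O_j,\ 0\le\lambda\le1}\lambda^M\,|e^{\zeta\cdot\wid x}| .
\end{equation}
Moreover, by (\ref{gsum}),
\begin{equation}\label{xt}
\wid x=x+i\ell\,\hat\e(x)+O(\ell^2),\qquad\text{where }\ \ell=\lambda t(x)\big(1-C_1t(x)\big),\quad\hat\e=\pa_\e x/|\pa_\e x| .
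\end{equation}

\medskip\noindent\emph{Step 4: decay of $F$ and $G$.}
Fix $\omega$ with $\rho=\rho(\omega)>0$. Write $t=t(\omega)$ and $p=p_1(\omega)$, and set
\[
T=\frac M{20t},\qquad\beta=M\,\nabla_{\pa O_1}\log t\,(p)\in\omega^\perp .
\]
The vector $\beta$ will compensate for the variation of the weight $t$. It satisfies
\begin{equation}\label{beta}
|\beta|\le CM/\rho\le C\eps\rho^2\,T .
\end{equation}
For $\xi\in\omega^\perp$ with $|\xi|\ge T$, use the principal square root to define
\[
\zeta_\xi=\zeta(\xi-i\beta)=\beta+i\xi+\mu(\xi-i\beta)\,\omega\in\Q ,
\]
and write $\Rt\zeta_\xi=\tau\omega'$. Then $\tau\asymp|\xi|\ge c/\eps$ and $|\omega'-\omega|\le C\eps\rho^2$, so $t(\omega')\asymp t$. Define $r$ by
\[
\sigma=\tau r^2=\max(c_2Mt,\ N\log\tau).
\]
If the first entry is the larger, then $r^2\le Cc_2t^2$, and $(\omega',\tau,r)$ is admissible by (\ref{large}) provided $c_2$ is small. Otherwise it is admissible by (\ref{small}).

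Let $\zeta\in\Q$ with $|\zeta-\zeta_\xi|\le\tau r$. We apply (\ref{shift}) with $\e$ chosen so that $\hat\e(p)=\xi/|\xi|$. Write $\delta=|x-p|$. On the graph, $\I\zeta\cdot\hat\e(x)\ge|\xi|-\tau r-C\tau\delta$. By (\ref{quad}), (\ref{xt}) and Young's inequality,
\begin{align}
\Rt\big(\zeta\cdot(\wid x-p)\big)
&\le\beta\cdot(x-p)+\tau r\delta-2c\tau\delta^2-\ell\big(|\xi|-\tau r-C\tau\delta\big)+C\tau\ell^2\notag\\
&\le\beta\cdot(x-p)-c\tau\delta^2+C\sigma-\lambda|\xi|\,t(x)\big(1-Ct(x)\big).\label{expo}
\end{align}

Suppose first that $\delta\le c_3\rho$, with $c_3$ small. Then $t(x)\asymp t$, and Taylor's formula for $\log t$ gives
\[
t(x)^{-M}e^{\beta\cdot(x-p)}\le t^{-M}e^{CM\delta^2/\rho^2}\le t^{-M}e^{C\eps\tau\delta^2}.
\]
We also have $\lambda^Me^{-\lambda s}\le M!\,s^{-M}$ for $s>0$, and $(1-Ct(x))^{-M}\le e^{CMt}\le e^{C\sigma}$. Thus (\ref{expo}) gives
\begin{equation}\label{sup}
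\lambda^M|e^{\zeta\cdot(\wid x-p)}|\le e^{C\sigma}M!\,(|\xi|t)^{-M}.
\end{equation}
If $\delta\ge c_3\rho$, then by (\ref{beta}) the right-hand side of (\ref{expo}) is at most $C\sigma-c\tau\rho^2\le C\sigma-|\xi|t$. So (\ref{sup}) holds in this case too.

The factor $M+|\zeta|\le C\tau$ in (\ref{shift}) can be absorbed in $e^{C\sigma}$. Lemma \ref{gain}, with $\zeta_0=\zeta_\xi$ and $q=p$, now yields for $j=1$
\begin{equation}\label{fj}
\|f_j(\zeta_\xi)\,e^{-\zeta_\xi\cdot p_j(\omega)}\|\le e^{C\sigma-c\sigma\log\sigma}\,M!\,(|\xi|t)^{-M}.
\end{equation}
The function $h_1-h_3$ is convex and homogeneous on the cone over $U$, so
\[
(h_1-h_3)(\Rt\zeta_\xi)\ge\Rt\zeta_\xi\cdot\big(p_1(\omega)-p_3(\omega)\big).
\]
With (\ref{FG}) this gives $\|G(\zeta_\xi)e^{-\zeta_\xi\cdot p_3(\omega)}\|\le C\|F(\zeta_\xi)e^{-\zeta_\xi\cdot p_1(\omega)}\|$. Hence (\ref{fj}) also holds for $j=3$.

\medskip\noindent\emph{Step 5: the induction step.}
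Let $j\in\{1,3\}$. Differentiate (\ref{weyl}) for $v_j^s$ along $m+1=M+4$ real unit vectors $\eta_i$, and let $x$ tend to $p_j(\omega)$ along the normal. This is justified by (\ref{decay}). Each derivative contributes a factor of modulus $|\eta_i\cdot\zeta|$, which is at most $|\I\zeta|$ by (\ref{zeta}).

We deform the contour from $\xi$ to $\xi-i\chi_1(|\xi|/T)\beta$. Here $0\le\chi_1\le1$ is a fixed smooth function that vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. By (\ref{beta}), the integrand is holomorphic where the contour moves, and the Jacobian is bounded. The decay (\ref{decay}) holds throughout the deformation.

On the part $|\xi|\le T$ of the new contour, $|\I\zeta|\le2T$ and
\[
h_j(\Rt\zeta)-\Rt\zeta\cdot p_j(\omega)\le C|\beta|^2/T\le C\eps M\le M .
\]
We bound $M-3$ of the factors by $2T$ and integrate the remaining seven against (\ref{decay}). Since $M^{M-3}\le e^M(M-3)!$ and $e^2<10$, this part contributes at most
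\[
C(2T)^{M-3}e^M\le C\,(M-3)!\;t^{3-M}.
\]

On the part $|\xi|\ge T$ we have $\zeta=\zeta_\xi$, and by (\ref{beta})
\[
|\I\zeta_\xi|^2\le|\xi|^2+C|\beta|^2\le|\xi|^2(1+t).
\]
So the $M+4$ factors contribute at most $|\xi|^{M+4}e^{C\sigma}$. Since $\sigma\ge\log\tau\ge\log(c/\eps)$, we have $e^{C\sigma-c\sigma\log\sigma}\le|\xi|^{-n-5}$ for small $\eps$. By (\ref{herg}) and (\ref{fj}), this part contributes at most
\[
C\,M!\,t^{-M}\int_{|\xi|\ge T}|\xi|^{-n-2}\,d\xi\le C\,M!\,t^{-M}T^{-3}\le C\,(M-3)!\;t^{3-M}.
\]

The incident wave contributes at most $Ck^{M+4}\le Ct^{3-M}$. Altogether,
\[
|\nabla^{m+1}v_j(p_j(\omega))|\le C\,(m-6)!\;t^{6-m}\le C\eps\,(m-5)!\;t^{5-m}.
\]
Once $C\eps\le B$, this is (\ref{Pm}) for $m+1$.

Thus (\ref{Pm}) and (\ref{large}) hold for every $m$, with one fixed $\eps$. The lemma follows with $r=c_1t(e_n)$.
\end{proof}

We can now complete the proof of Theorem \ref{local}. Apply Lemma \ref{gain} with $q=0$ to the triples of Lemma \ref{boot}, for which $\sigma$ is a fixed multiple of $\tau$. Since $\Lambda_j(\zeta)\le Ce^{C|\zeta|}$, we obtain
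\[
\|f_1(\zeta)\|\le Ce^{C\tau-c\tau\log\tau}\qquad\text{for }\Rt\zeta=\tau e_n,\ \ \tau\to\infty .
\]
Take $\omega=e_n$ and $v=v_\varphi$ for the obstacle $O_1$. By (\ref{herg}), the integral in (\ref{weyl}) converges for all $x\in\R^n$ and defines an entire solution of the Helmholtz equation. It agrees with $v_\varphi^s$ in a half-space, and therefore in the connected exterior of $O_1$. Being entire and radiating, it vanishes. Hence every Herglotz wave $v^i_\varphi$ vanishes on $\pa O_1$. This is false at $x_0\in\pa O_1$ for $\varphi(\hat x)=e^{ik\hat x\cdot x_0}$. The contradiction proves Theorem \ref{local}.\qed

\section{Uniqueness for inverse scattering by convex obstacles}\label{sec4}

\begin{theorem}\label{convex}
Let $n\in\{2,3\}$ and let $k>0$ be arbitrary. Let $D_1$ be a convex obstacle whose boundary has positive Gauss curvature, and let $D_2$ be any obstacle. If $(\ref{data})$ holds, then $D_2=D_1+q$ for some $q\in\R^n$.
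\end{theorem}

\subsection{A geometric lemma}

In three dimensions we need the following statement. The oddness of the function is essential, as the example in \cite{MM} shows.

\begin{lemma}\label{odd}
Let $\phi\in C^2(\R^3\setminus\{0\})$ satisfy $\phi(\lambda x)=\lambda\phi(x)$ for all real $\lambda\ne0$. If $\nabla^2\phi(x)|_{x^\perp}$ is definite for no $x$, then $\phi$ is linear.
\end{lemma}

\begin{proof}
Since $\nabla^2\phi(x)x=0$, the Hessian at $x$ is not definite on any plane. The gradient is even and homogeneous of degree zero. Let $\mathcal C=\nabla\phi(\Sp^2)$. If $\mathcal C$ lies in a line $P+\R\eta$, then $\phi(x)-P\cdot x$ depends only on $\eta\cdot x$, and $\phi$ is linear by homogeneity. We assume that $\mathcal C$ lies in no line and derive a contradiction.

For $\eta\in\Sp^2$, let $m_-(\eta)$ and $m_+(\eta)$ be the minimum and the maximum of $\eta\cdot P$ over $P\in\mathcal C$. By Euler's identity, $m_-\le\phi\le m_+$. The set $\{m_-<m_+\}$ omits at most two points of $\Sp^2$, so it is connected. Its relatively closed subsets $\{\phi=m_-\}$ and $\{\phi=m_+\}$ are disjoint and are interchanged by $\eta\mapsto-\eta$. So they do not cover it, and $m_-<\phi<m_+$ on a nonempty open set. For almost every $\eta$, both extrema are attained at unique points $P_\pm\in\mathcal C$. Take a direction with both properties as $e_3$, write $m_\pm=m_\pm(e_3)$, and put
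\[
Z_\pm=\{\pa_3\phi=m_\pm\}=\{\nabla\phi=P_\pm\}.
\]
These are disjoint nonempty symmetric cones, closed in $\R^3\setminus\{0\}$, which avoid the $x_3$-axis. For $a\in\R^2\setminus\{0\}$ let $L_a=\{a\}\times\R$. Note that $\pa_3\phi(a,z)\to\phi(e_3)$ as $z\to\pm\infty$, locally uniformly in $a$.

We claim that every $L_a$ meets $Z_-$. Otherwise $Z_-$ misses $L_a$ for all $a$ in open cones about some $\pm a_0$, while it meets some $L_{a_1}$. Let $a(s)=a_1+sa_0$. For large $s_0$, the cone $Z_-$ misses $L_{a(\pm s_0)}$. Choose $\kappa\in(m_-,\phi(e_3))$ with $\pa_3\phi>\kappa$ on these two lines, and set
\[
w(s,z)=\phi(a(s),z)-\kappa z,\qquad W(s,z,z')=w(s,z)-w(s,z')\qquad(|s|\le s_0,\ z\le z').
\]
We have $\pa_zw>0$ for $s=\pm s_0$, and $\pa_zw\ge c>0$ for large $|z|$. On the other hand, $\pa_zw<0$ somewhere on $s=0$. Thus $W$ is positive somewhere, but nonpositive on the boundary of its domain and outside a compact set. For small $\eps>0$, the function $W+\eps(s^2+z^2+z'^2)$ therefore has an interior local maximum, and there $\nabla^2W$ is negative definite.

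At that point, the hypothesis gives nonzero vectors $(\alpha,\beta)$ and $(\alpha',\beta')$ on which $\nabla^2w(s,z)\ge0$ and $\nabla^2w(s,z')\le0$, respectively. If $\alpha=0$, then $\nabla^2W\ge0$ on $(0,\beta,0)$. If $\alpha'=0$, the same holds on $(0,0,\beta')$. Otherwise it holds on $(1,\beta/\alpha,\beta'/\alpha')$. This contradiction proves the claim. Applied to $-\phi$, it shows that every $L_a$ also meets $Z_+$.

The function $\phi(x)-P_\pm\cdot x$ is monotone along $L_a$ and vanishes on $Z_\pm$. Hence $Z_-\cap L_a$ and $Z_+\cap L_a$ are disjoint nonempty compact intervals. The set of $a\in\Sp^1$ for which the first lies below the second is closed, and so is its complement. The map $a\mapsto-a$ interchanges these two sets. This contradicts the connectedness of $\Sp^1$.
\end{proof}

\subsection{Proof of Theorem \ref{convex}}

The first identity in (\ref{inv}) holds on a dense set of directions, and hence everywhere:
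\begin{equation}\label{width}
h_{D_1}(z)+h_{D_1}(-z)=h_{D_2}(z)+h_{D_2}(-z).
\end{equation}
The left-hand side is smooth for $z\ne0$, and both terms on the right are convex. So $h_{D_2}$ is convex and locally semiconcave, hence locally $C^{1,1}$, on $\R^n\setminus\{0\}$.

Every supporting hyperplane of the convex hull of $\ov{D_2}$ therefore touches the hull at a single point, and this point belongs to $\ov{D_2}$. Thus the boundary of the hull lies in $\ov{D_2}$. Since the exterior of $D_2$ is connected, $D_2$ is convex. The inverse $\nabla h_{D_2}$ of its Gauss map is Lipschitz, so its curvature is positive. Consequently every direction is regular for $\pm D_1$ and $\pm D_2$.

By (\ref{width}), $\phi=h_{D_2}-h_{D_1}$ is odd. By Theorem \ref{local}, $\nabla^2\phi(\omega)|_{\omega^\perp}$ is never definite. For $n=2$ this means that $\nabla^2\phi=0$, and for $n=3$ we apply Lemma \ref{odd}. In both cases $\phi(z)=q\cdot z$ for some $q\in\R^n$, that is, $D_2=D_1+q$.\qed

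\begin{corollary}
Let $D$ be a convex obstacle of positive curvature. Then $|u_D^\infty(\hat x,d)|=|u_D^\infty(d,\hat x)|$ for all $\hat x,d\in\Sp^{n-1}$ if and only if $D$ has a center of symmetry.
\end{corollary}

\begin{proof}
By reciprocity, $u_D^\infty(d,\hat x)=u^\infty_{-D}(\hat x,d)$. Apply Theorem \ref{convex} to $D$ and $-D$.
\end{proof}

\section{Uniqueness for inverse scattering by analytic planar obstacles}\label{sec5}

\begin{theorem}\label{analytic}
Let $n=2$ and let $k>0$ be arbitrary. Let $D_1$ and $D_2$ be obstacles, not necessarily convex, each bounded by a regular real-analytic Jordan curve. If $(\ref{data})$ holds, then $D_2=D_1+q$ for some $q\in\R^2$.
\end{theorem}

\begin{proof}
There is an open arc of directions that are regular for $\pm D_1$ and $\pm D_2$. On this arc $H_{D_1}=H_{D_2}$ by Theorem \ref{local}, so $\nabla h_{D_2}-\nabla h_{D_1}$ equals a constant $q$. Hence $\pa D_2$ and $\pa D_1+q$ have an arc in common. Their arc-length parametrizations, suitably oriented and started, are real-analytic on $\R$ and agree on an interval. The two curves therefore coincide.
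\end{proof}

\begin{remark}
The function $|u^\infty_D|^2$ is real-analytic on $\Sp^{n-1}\times\Sp^{n-1}$. In all the results above it is therefore enough to assume (\ref{data}) on a nonempty open set of pairs $(\hat x,d)$.
\end{remark}

\section{Conclusion}\label{sec6}

At one arbitrary frequency, the differential cross section determines a smooth convex sound-soft obstacle of positive curvature up to translation, in two and three dimensions. The same is true in the class of planar obstacles bounded by an analytic Jordan curve. In particular, the data distinguish such an obstacle from its point reflection unless the two are translates.

We have not settled the question for arbitrary smooth obstacles. For these we obtain the equality of widths (\ref{width}) and Theorem \ref{local}, and neither sees the part of the boundary inside the convex hull. Sound-hard, impedance and penetrable scatterers are not covered, and the proof gives no stability estimate.

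\end{document}
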